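\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\sign}{sign}

\title[The constant in the effective {\L}ojasiewicz inequality]
{The optimal size of the constant in the effective {\L}ojasiewicz inequality}
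\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f,g$ be continuous functions on a compact subset of $\R^n$ such that $g$
vanishes wherever $f$ does. Suppose that their graphs are described by any number
of integer polynomials of degree at most $d$ and bit-size at most $\tau$. Basu and
Mohammad-Nezhad proved that $|g|^N\le c|f|$ with $N=(8d)^{2(n+7)}$ and
$\log c\le\tau d^{O(n\min\{n,\log d\})}$. We determine the worst-case size of
$\log c$ up to a factor $2^{O(n)}$. We prove that $(|g|/(1+|g|))^N\le c|f|$ with
$N\le d(2d-1)^n$ and $\log c=O(n(2d)^n(\tau+n\log d))$. Without the normalization
of $g$, the true order of $\log c$ is $N\tau d^n$. We also bound the constant
attached to the \emph{smallest} exponent for which the inequality holds. There the
true order is $\tau d^{n+1}$, but it drops to $\tau d^n$ if the number of
polynomials stays fixed as $\tau$ grows. Compactness is needed for none of the
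normalized bounds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\L}ojasiewicz inequality goes back to the work of H\"ormander \cite{H58} and
{\L}ojasiewicz \cite{L59} on dividing distributions. In its semi-algebraic form
\cite[Corollary~2.6.7]{BCR} it concerns two continuous semi-algebraic functions
$f,g$ on a compact set $A\subset\R^n$ with $f^{-1}(0)\subset g^{-1}(0)$. It
provides $N,c>0$ such that
\begin{equation}\label{eq:loj}
|g(x)|^N\le c\,|f(x)|\qquad(x\in A).
\end{equation}

To deduce from a numerical bound on $f(x)$ a numerical bound on $g(x)$, one has to
know both $N$ and $c$. Suppose that the data are described by integer polynomials
of degree at most $d\ge2$ and bit-size at most $\tau$. Improving on Solern\'o
\cite{S91}, Basu and Mohammad-Nezhad \cite[Theorem~1]{BM} showed that one can take
\begin{equation}\label{eq:BM}
N=(8d)^{2(n+7)},\qquad
\log c\le\min\{\tau d^{O(n^2)},\ \tau d^{O(n\log d)}\}.
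\end{equation}
We improve both estimates. Our main concern is the second one, for which we prove
upper and lower bounds of the same order in $d$ and $\tau$.

\section{Main results}\label{sec:results}

Throughout, $n\ge1$, $d\ge2$, $\tau\ge1$, and logarithms are to base $2$. The
subscript $\le d$ on a polynomial ring restricts the total degree.

\begin{definition}[Cells]
Let $\cP\subset\R[X_1,\dots,X_k]$ be finite. A \emph{$\cP$-cell} is a connected
component of a set $\{x\mid\sign P(x)=\sigma(P)\text{ for all }P\in\cP\}$, where
$\sigma\in\{0,1,-1\}^{\cP}$. A union of $\cP$-cells is called
\emph{$\cP$-cellular}.
\end{definition}

Any set defined by a quantifier-free formula in the signs of the members of $\cP$
is $\cP$-cellular.

\begin{definition}[{\L}ojasiewicz pairs]
Let $A\subset\R^n$. Two functions $f,g:A\to\R$ form a \emph{{\L}ojasiewicz pair} if
\begin{equation}\label{eq:pair}
\forall\varepsilon>0\ \ \exists\delta>0\ \ \forall x\in A:\qquad
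|f(x)|<\delta\ \Longrightarrow\ |g(x)|<\varepsilon .
\end{equation}
The pair has \emph{type $(n,d,\tau)$} if both graphs are $\cQ$-cellular for a
finite set $\cQ\subset\Z[X_1,\dots,X_n,Y]_{\le d}$ all of whose coefficients have
absolute value less than $2^\tau$.
\end{definition}

Condition \eqref{eq:pair} is necessary for \eqref{eq:loj}. It holds under the
hypotheses in the introduction, because $|f|$ is then positive and continuous on
the compact set $\{|g|\ge\varepsilon\}$.

\begin{notation}
We put
\begin{align*}
\nu=\nu(n,d)&=\max_{0\le j\le n}\binom nj d^{\,j+1}(d-1)^{n-j}\ \le\ d(2d-1)^n,\\
h_n=h_n(d,\tau)&=(n+1)(2d)^n\bigl(\tau+9(n+1)\log 2d\bigr).
\end{align*}
\end{notation}

\subsection{The constant for a uniform exponent}

\begin{theorem}\label{thm:uniform}
Let $(f,g)$ be a {\L}ojasiewicz pair of type $(n,d,\tau)$ with $g$ continuous. Then
\begin{equation}\label{eq:main}
\left(\frac{|g(x)|}{1+|g(x)|}\right)^{\nu}\le 2^{h_n}\,|f(x)|\qquad(x\in A).
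\end{equation}
If moreover $g$ is bounded, then \eqref{eq:loj} holds for every $N\ge\nu$ with
$\log c=(N+1)h_n$.
\end{theorem}

Thus in \eqref{eq:BM} the exponent can be lowered to $d(2d-1)^n$, and for either
exponent the constant can be lowered to $2^{\tau d^{O(n)}}$.

\begin{remark}[Other coefficients]
For real coefficients, \eqref{eq:main} holds with some constant in place of
$2^{h_n}$, by Lemma~\ref{lem:puiseux}. For graphs given by quantifier-free
formulas of a fixed shape this is a first-order statement. So the exponent $\nu$
is valid over every real closed field, which is the setting of \cite{BM}.
\end{remark}

\subsection{The constant for the best exponent}

A given pair often admits an exponent far smaller than $\nu$, for instance $1$.
Theorem~\ref{thm:uniform} gives no information on the corresponding constant.

\begin{definition}[Admissible exponents]
A real number $\rho>0$ is \emph{admissible} for $(f,g)$ if
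$\min\{1,|g|\}^\rho\le c|f|$ on $A$ for some $c\ge0$. The least such $c$ is
denoted by $c_\rho$. The infimum $\cL$ of the admissible numbers is the
\emph{{\L}ojasiewicz exponent}.
\end{definition}

\begin{theorem}\label{thm:best}
Let $(f,g)$ be a {\L}ojasiewicz pair of type $(n,d,\tau)$, and let $\rho$ be any
admissible exponent.
\begin{enumerate}
\item[(a)] We have $c_\rho\le 2^{h_{n+1}}$.
\item[(b)] If $g$ is continuous and $s=\card\cQ$, then
$c_\rho\le2^{h_n+Cs^{n+1}}$, where $C$ depends only on $n$ and $d$.
\end{enumerate}
\end{theorem}

If $\cL>0$ then $\cL$ is admissible (Lemma~\ref{lem:puiseux}), so the theorem
covers $\rho=\cL$.

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Let $\tau\ge(n+1)\log2d$ be an integer. Each of the following occurs for some
{\L}ojasiewicz pair of type $(n,d,\tau)$ with $A$ compact and $f,g$ continuous.
\begin{enumerate}
\item[(a)] $\cL=d^{n+1}$.
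\item[(b)] Inequality \eqref{eq:main} fails if $h_n$ is replaced by
$(\tau-1)d^n-2$, and $\log c_\rho=(\tau-1)d^n$ for all $\rho>0$. Here
$\card\cQ=n+2$.
\item[(c)] For every $N>0$, inequality \eqref{eq:loj} forces
$\log c\ge N(\tau-1)d^n$.
\item[(d)] Provided that $d\ge6$ and $\tau\ge2d$, we have $\cL>0$ and
$\log c_{\cL}\ge\tau d^{n+1}/256$. Here $\card\cQ=O(n+\tau d)$.
\end{enumerate}
\end{theorem}

Parts (a)--(c) use the classical chain $x_{i+1}=x_i^d$ (see \cite{S91,K99,JPT}).
Part (d) needs a different construction.

\begin{remark}[Sharpness]
In the ranges of Theorem~\ref{thm:lower}, the three theorems give the worst-case
value of $\log c$ up to a factor $2^{O(n)}$:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lc}
Inequality & $\log c$\\ \hline
normalized, with exponent $\nu$ & $\tau d^{n}$\\
\eqref{eq:loj}, with any exponent $N\ge\nu$ & $N\tau d^{n}$\\
normalized, best exponent & $\tau d^{n+1}$\\
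the same, with $\card\cQ\ge n+2$ fixed and $\tau\to\infty$ & $\tau d^{n}$
\end{tabular}
\end{center}
\end{remark}

\subsection{Outline of the proofs of the main theorems}

We eliminate a block of variables by means of all Taylor coefficients of the
discriminants of complete intersections. This yields polynomials of small degree
and height, and paths in their cells can be lifted
(Proposition~\ref{prop:elim}). It follows that the image of $(f,g)$ in the plane
is bounded by curves of degree at most $\nu$ and logarithmic height at most $h_n$.

Locating the singular points and the intersections of these curves by resultants
would cost a factor of order $\nu$ in the height, so we avoid it. For
Theorem~\ref{thm:uniform} we use path lifting to move a given point to a level
$|g|=1/m$, with $m$ an integer, without increasing $|f|$. On that level Cauchy's
bound suffices. For Theorem~\ref{thm:best}(a) we prove a maximum principle for
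$|g|^{\cL}/|f|$ in the range $0<|f|<2^{-h_{n+1}}$. The point is that $\cL$ enters
the Lagrange equations as a coefficient and does not raise their degree.

Sections~\ref{sec:prior} and~\ref{sec:comb} place the results in context.
Section~\ref{sec:proofs} contains the proofs, Section~\ref{sec:appl} two
applications, and Section~\ref{sec:concl} the questions that remain.

\section{Prior and related work}\label{sec:prior}

\subsection{Prior results on the exponent}
Solern\'o \cite{S91} obtained the exponent $D^{O(n)}$, where $D$ is the sum of the
degrees of all polynomials in the description. The bound \eqref{eq:BM} removed the
dependence on the number of polynomials. For a maximum of polynomials with an
isolated zero at the origin, and $g=\|x\|$, Koll\'ar \cite{K99} proved the bound
$\binom{n-1}{\lfloor(n-1)/2\rfloor}d^n$. He did so by counting critical points on
complete intersections, and $\nu(n,d)$ is his count in $n+1$ variables. The
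constant in his theorem is not explicit.

\subsection{Prior results on the constant}
Solern\'o's bound is $\log c\le\tau D^{O(n^2)}$, and \eqref{eq:BM} is the best
published general bound known to us. Baldi, Mourrain and Parusi\'nski \cite{BMP}
give an explicit constant in a regular case in which the exponent is $1$.

The closest work in method is that of Jeronimo, Perrucci and Tsigaridas
\cite{JPT}. They consider a nonzero minimum $m$ of a polynomial on a compact
component of a basic closed set with $s$ constraints, and show for even $d$ that
\[
\log(1/|m|)=O\bigl(n(2d)^n(\tau+\log s+n\log d)\bigr).
\]
This corresponds to $g\equiv1$. Theorem~\ref{thm:uniform} shows that the full
{\L}ojasiewicz inequality holds with a constant of the same size.

\subsection{Borrowed techniques}
From \cite{JPT} we take the idea of deforming the constraints and applying
Sombra's height estimate \cite{So} to a bihomogeneous resultant. Replacing a sign
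condition by a compact set in general position is standard \cite[Chapter~13]{BPR}.
Block elimination is developed in \cite[Chapter~14]{BPR} and was applied to
\eqref{eq:loj} in \cite{BM}. Extracting coefficients of a perturbed resultant is
due to Canny \cite{C90}. The use of the order of vanishing of a discriminant
recalls McCallum's projection operator \cite{Mc}.

\section{Combinatorial and algebraic complexity}\label{sec:comb}

A central point of \cite{BM} is that the exponent can be bounded without
reference to the combinatorial parameter $s=\card\cQ$.
Theorems~\ref{thm:uniform} and~\ref{thm:best}(a) have the same feature, and they
do not even contain the term $\log s$ of \cite{JPT}.

Nevertheless $s$ has a real effect on $c_{\cL}$. Fix $n$ and a large $d$, and let
$\tau\to\infty$. By Theorem~\ref{thm:best}(b), we have
$\log c_{\cL}=O_n(\tau d^n)$ for continuous $g$ as long as
$s=o(\tau^{1/(n+1)})$. By Theorem~\ref{thm:lower}(d), a description with
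$O(\tau d)$ polynomials can raise this by a factor of order $d$. By
Theorem~\ref{thm:best}(a), no number of polynomials can raise the order further.

\section{Proofs of the main results}\label{sec:proofs}

The \emph{norm} $\|P\|$ of a polynomial is the sum of the absolute values of its
coefficients. It is submultiplicative. By Cauchy's bound, a nonzero root $b$ of a
nonzero $P\in\Z[U]$ satisfies
\begin{equation}\label{eq:cauchy}
1/\|P\|\le|b|\le\|P\|-1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:uniform}}

\subsubsection{Resultants and discriminants}
We use three known facts.

\smallskip\noindent\textbf{(F1)}
Consider $a+b+1$ generic bihomogeneous forms on $\PP^a\times\PP^b$ of bidegrees
$(p_i,q_i)$, where $p_i\ge1$, $q_i\in\{0,1\}$, and at least $b+1$ of the $q_i$
equal $1$. Their resultant $\Res$ is an integer polynomial that vanishes exactly
when they have a common complex zero. It is homogeneous in the $i$-th form, of
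degree equal to the coefficient of $y^az^b$ in $\prod_{j\ne i}(p_jy+q_jz)$
\cite[Chapters~3 and~8]{GKZ}. Suppose that its total degree is at most $\delta$
and that each form has at most $\mu$ monomials. Then its coefficients are at most
$\mu^\delta$ in absolute value \cite[Theorem~1.1]{So}. It has at most $\mu^\delta$
terms, so $\|\Res\|\le\mu^{2\delta}$.

\smallskip\noindent\textbf{(F2)}
Call a tuple of forms \emph{singular} if they have a common complex projective
zero at which their gradients are linearly dependent. For $1\le r\le k+1$, the
singular $r$-tuples of forms of degree $d$ in $X_0,\dots,X_k$ form a hypersurface
of degree $(k+1)b_{r-1}$, where $b_j=\binom kj d^j(d-1)^{k-j}$
\cite[Section~3]{Nie}. Let $\Delta_r$ be its square-free equation, with coprime
integer coefficients.

\smallskip\noindent\textbf{(F3)}
If $G$ divides $G'\ne0$ in $\Z[Z_1,\dots,Z_M]$, then the coefficients of $G$ are
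at most $(M+1)^{2\deg G'}\|G'\|$ in absolute value \cite[Lemma~1.2]{KPS}. Hence
$\|G\|\le(M+1)^{3\deg G'}\|G'\|$.

\begin{lemma}\label{lem:disc}
Give the coefficient of $X_0^{\alpha_0}\cdots X_k^{\alpha_k}$ in each form the
weight $\alpha_0$. Then every monomial of $\Delta_r$ has weight
$db_{r-1}\le\nu(k,d)$. Moreover, with $\delta=(k+1)(2d-1)^k$,
\[
\deg\Delta_r\le\delta,\qquad\|\Delta_r\|\le d^{\delta}(2d)^{8k\delta}.
\]
\end{lemma}

\begin{proof}
The hypersurface is invariant under $\mathrm{GL}_{k+1}(\mathbb C)$. So this group
acts on $\Delta_r$ through a character $\det^w$. Scalar matrices give
$(k+1)w=d\deg\Delta_r$, that is, $w=db_{r-1}$. The matrices
$\mathrm{diag}(t,1,\dots,1)$ show that every monomial has weight $w$.

Let $G'$ be the resultant on $\PP^k\times\PP^{r-1}$ of
\[
F_1,\ \dots,\ F_{r-1},\qquad
\sum_{j=1}^r\Lambda_j\frac{\partial F_j}{\partial X_i}\quad(0\le i\le k),
\]
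regarded as a polynomial in the coefficients of $F_1,\dots,F_r$. It vanishes on
singular tuples, so $\Delta_r$ divides it. At a common zero $(x,\lambda)$ of the
system, Euler's identity gives $\lambda_rF_r(x)=0$. Then $(F_1,\dots,F_r)$ is
singular if $\lambda_r\ne0$, and $(F_1,\dots,F_{r-1})$ is singular if
$\lambda_r=0$. Hence $G'\ne0$.

By (F1), with $b_{-1}=0$, we have $\deg G'=(k+1)(b_{r-1}+b_{r-2})\le\delta$. Each
form in the system has at most $(2d)^k$ monomials, and differentiation multiplies
a coefficient by at most $d$. Thus $\|G'\|\le d^\delta(2d)^{2k\delta}$. Now apply
(F3), with $M+1\le(k+1)(d+1)^k+1\le(2d)^{2k}$.
\end{proof}

We apply $\Delta_r$ to polynomials of degree at most $d$ in $X=(X_1,\dots,X_k)$ by
homogenizing them to degree $d$. By Euler's identity it vanishes if they have a
common zero in $\R^k$ with dependent gradients.

\subsubsection{A perturbation lemma}
Let $I$ be a compact interval. Call a polynomial whose coefficients are continuous
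functions on $I$ \emph{stable} if it is not the zero polynomial and each
coefficient vanishes either everywhere or nowhere on $I$.

If one variable of a stable polynomial is given a nonzero real value of
sufficiently small absolute value, the result is stable. Indeed, each new
coefficient is a polynomial in that value. Unless this polynomial is zero, its
lowest nonzero coefficient is bounded away from $0$ on $I$.

Now let $\cP$ be a finite family of polynomials of degree at most $d$ in $X$,
whose coefficients are continuous semi-algebraic functions of $t\in I$. Fix
$z\in\R^k\times I$. Consider the set of points of $\R^k\times I$ at which all
members of $\cP$ have the same signs as at $z$, and let $Z$ be its connected
component containing $z$. Form a list $P_0,\dots,P_m$ as follows.
\begin{itemize}
\item $P_0=1$.
\item $P_1,\dots,P_{m'}$ are the polynomials $\sign(P(z))P$, for $P\in\cP$ with
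$P(z)\ne0$.
\item $P_{m'+1},\dots,P_m$ are the polynomials $P$ and $-P$, for $P\in\cP$ with
$P(z)=0$.
\end{itemize}

\begin{lemma}\label{lem:perturb}
Let $O\supset Z$ be open in $\R^k\times I$. Let finitely many stable polynomials
in the coefficients of $E_0,\dots,E_m\in\R[X]_{\le d}$ be given. Then the $E_j$
can be chosen so that none of these polynomials vanishes at any $t\in I$, and so
that
\[
W=\{(x,t)\in\R^k\times I\mid P_j(x,t)+E_j(x)\ge0\text{ for }0\le j\le m\}
\]
has a compact, relatively open subset $W'$ with $z\in W'\subset O$.
\end{lemma}

\begin{proof}
We choose the coefficients one at a time, each nonzero and small enough to
preserve stability. This ensures the first assertion.

First give negative values to the coefficients of $X_1^2,\dots,X_k^2$ in $E_0$ and
to the constant terms of $E_1,\dots,E_{m'}$. Let $F_j^0$ be $P_j+E_j$ with all
other coefficients of $E_j$ set to zero. We take the values so small that
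$F_j^0(z)>0$ for $j\le m'$. The semi-algebraic set $W_0=\{\min_jF_j^0\ge0\}$ is
compact and contains $z$, and the signs of the members of $\cP$ are constant on
it. Its component $K$ through $z$ therefore lies in $Z$. As $W_0$ has finitely
many components, there is a bounded open set $O'$ in $\R^k\times I$ with
$K\subset O'\subset O$ and $\overline{O'}\cap W_0=K$.

On the compact set $\overline{O'}\setminus O'$ we have $\min_jF_j^0<0$. So $W$
misses this set once all remaining coefficients are small enough. Subject to this
restriction, give positive values to the constant terms of $E_{m'+1},\dots,E_m$.
All $m+1$ inequalities are now strict at $z$, and we choose the other coefficients
so small that they remain strict. The set $W'=W\cap O'=W\cap\overline{O'}$ is as
required.
\end{proof}

\subsubsection{Block elimination}
Let $\cP\subset\R[X,Y]_{\le d}$ be finite, with $X=(X_1,\dots,X_k)$ and
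$Y=(Y_1,\dots,Y_l)$. For $1\le r\le k+1$ and
$P_1,\dots,P_r\in\cP\cup(-\cP)\cup\{1\}$, repetitions allowed, form
\begin{equation}\label{eq:taylor}
\Delta_r(P_1+E_1,\dots,P_r+E_r)
\end{equation}
with respect to $X$. Here the $E_j$ are polynomials of degree $d$ in $X$ with
independent indeterminate coefficients. Expand \eqref{eq:taylor} in these
indeterminates, and let $\Disc_X(\cP)\subset\R[Y]$ be the set of all coefficients
that arise. Its cardinality is $O_{k,d}((1+\card\cP)^{k+1})$.

\begin{proposition}\label{prop:elim}
Let $\pi$ be the projection to the $Y$-space.
\begin{enumerate}
\item[(a)] The members of $\Disc_X(\cP)$ have degree at most $\nu(k,d)$. Suppose
that $\cP$ consists of integer polynomials of norm at most $2^H$, with $H\ge0$.
Then $\Disc_X(\cP)$ consists of integer polynomials of norm at most $2^{H'}$,
where
\[
H'=(k+1)(2d-1)^k\bigl(H+(8k+1)\log2d\bigr).
\]
\item[(b)] Let $\gamma:[0,1]\to\R^l$ be a semi-algebraic path in a
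$\Disc_X(\cP)$-cell, and let $x\in\R^k$. Then the $\cP$-cell of $(x,\gamma(0))$
has a connected subset that contains this point and whose image under $\pi$ is
$\gamma([0,1])$.
\item[(c)] If $S$ is $\cP$-cellular, then $\pi(S)$ is $\Disc_X(\cP)$-cellular.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In the homogenization of $P_j+E_j$, a coefficient of weight $\alpha_0$ has
degree at most $\alpha_0$ in $Y$. In the integer case it has norm at most
$2^{H+1}$. Apply Lemma~\ref{lem:disc}.

(b) Use the notation of Lemma~\ref{lem:perturb} for the polynomials
$P(X,\gamma(t))$, with $I=[0,1]$ and $z=(x,0)$. It suffices to show that $Z$ meets
$\{t=1\}$, for then the image of $Z$ under $(x',t)\mapsto(x',\gamma(t))$ is the
desired set. Suppose instead that $Z\subset O:=\{t<1\}$.

Take the polynomials \eqref{eq:taylor} for all nonempty sublists of
$P_0,\dots,P_m$ of length at most $k+1$. They are stable, because $\Delta_r\ne0$
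and $\gamma$ stays in one cell. Let $W$ and $W'$ be given by the lemma. At each
point of $W$, at most $k$ of the $P_j+E_j$ vanish, and these have independent
gradients in $X$. By the implicit function theorem, the projection $W\to I$ is an
open map. So the image of $W'$ is nonempty, open and compact, and hence equals
$I$. This contradicts $W'\subset O$.

(c) Any two points of a cell are joined by a semi-algebraic path in it
\cite[Chapter~2]{BCR}. Apply (b).
\end{proof}

\subsubsection{The image of $(f,g)$}
Let $(f,g)$ be a {\L}ojasiewicz pair with $\cQ$-cellular graphs, where
$\cQ\subset\R[X,Y]_{\le d}$ and $X=(X_1,\dots,X_n)$. Put
\[
\cP=\{Q(X,U),\,Q(X,V)\mid Q\in\cQ\},\qquad \cR=\Disc_X(\cP)\subset\R[U,V].
\]
The set $S=\{(x,f(x),g(x))\mid x\in A\}$ is $\cP$-cellular. So its projection
$T=\{(f(x),g(x))\mid x\in A\}$ is $\cR$-cellular, and the members of $\cR$ have
degree at most $\nu$. For a pair of type $(n,d,\tau)$ we may take
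\[
H=\tau+(n+1)\log2d .
\]
The members of $\cR$ and of $\Disc_X(\cQ)$ then have norm at most $2^{h_n}$.

\begin{lemma}\label{lem:puiseux}
One of the following holds.
\begin{enumerate}
\item[(i)] The function $g$ vanishes wherever $|f|$ is sufficiently small, and
every $\rho>0$ is admissible.
\item[(ii)] The exponent $\cL$ is admissible, and $\cL=p/q$ with integers
$1\le p,q\le\nu$.
\end{enumerate}
If the pair has type $(n,d,\tau)$, $\rho$ is admissible and $\theta>2^{h_n}$, then
$|g|^\rho<\theta|f|$ wherever $|f|$ is nonzero and sufficiently small.
\end{lemma}

\begin{proof}
For $u>0$ put $\phi_\pm(u)=\sup(\{0\}\cup\{|v|\mid(\pm u,v)\in T\})$. By
\eqref{eq:pair}, these functions tend to $0$ with $u$. They are semi-algebraic for
small $u$. If both vanish for all small $u$, then (i) holds and there is nothing
more to prove.

Otherwise, let $\phi$ be one of them that is positive for small $u$. Its Puiseux
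expansion gives $u\sim b\,\phi(u)^{\rho_0}$ with $b,\rho_0>0$. For suitable signs,
$(\pm u,\pm\phi(u))$ is a boundary point of $T$, and so is a zero of a nonzero
$R=\sum a_{ij}U^iV^j\in\cR$. The same $R$ and the same signs serve for all small
$u$. The terms of $R$ with the least value of $i\rho_0+j$ have distinct indices
$i$, and they must cancel to leading order:
\[
\sum\pm a_{ij}b^i=0 .
\]
So there are at least two of them, and $\rho_0=p/q$ with $1\le p,q\le\nu$. In the
integer case, \eqref{eq:cauchy} gives
$\lim_{u\to0}\phi(u)^{\rho_0}/u=1/b\le2^{h_n}$.

Finally, $g=0$ where $f=0$, and $\min\{1,|g|\}^\rho/|f|$ is bounded where $|f|$ is
bounded away from $0$. Hence $\rho$ is admissible exactly when it is at least each
of the one or two numbers $\rho_0$ obtained in this way.
\end{proof}

For $t>0$ define
\[
\psi(t)=\inf\{|f(x)|\mid x\in A,\ |g(x)|\ge t\}.
\]
This function is nondecreasing, and by \eqref{eq:pair} its values lie in
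$(0,\infty]$.

\begin{lemma}\label{lem:level}
Suppose that the pair has type $(n,d,\tau)$ and that $g$ is continuous. If
$\psi(t)<2^{-h_n}$, then there are $R\in\cR$ and $v\in\{t,-t\}$ such that $R(U,v)$
is not the zero polynomial and has $\psi(t)$ or $-\psi(t)$ as a root.
\end{lemma}

\begin{proof}
Take any $x_0\in A$ with $|g(x_0)|\ge t$ and $|f(x_0)|<2^{-h_n}$, and put
$u_0=f(x_0)\ne0$. Choose $u_1$ strictly between $0$ and $u_0$ such that
$|f|\le|u_1|$ implies $|g|<t$. By \eqref{eq:cauchy}, the segment from $u_0$ to
$u_1$ lies in one $\Disc_X(\cQ)$-cell. Apply Proposition~\ref{prop:elim}(b) to the
graph of $f$. We get a connected subset of $A$ that contains $x_0$ and that $f$
maps onto this segment. On it $|g|$ takes a value at least $t$ and a value less
than $t$. So it contains a point $x$ with $|g(x)|=t$ and $|f(x)|\le|f(x_0)|$.

Hence $\psi(t)=\inf\{|f(x)|\mid|g(x)|=t\}$. For suitable signs, $u=\pm\psi(t)$ is
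therefore a boundary point of the slice $\{u'\mid(u',v)\in T\}$ at $v=\pm t$. If
no nonzero polynomial $R(U,v)$ with $R\in\cR$ vanished at $u$, a horizontal
segment centered at $(u,v)$ would lie in one $\cR$-cell. This is impossible, since
$T$ is $\cR$-cellular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We claim that $\psi(1/m)\ge2^{-h_n}m^{-\nu}$ for every positive integer $m$. We
may assume that $\psi(1/m)<2^{-h_n}$. By Lemma~\ref{lem:level}, one of
$\pm\psi(1/m)$ is then a root of a nonzero polynomial $m^\nu R(U,\pm1/m)$. This
polynomial has integer coefficients and norm at most $m^\nu2^{h_n}$, so the claim
follows from \eqref{eq:cauchy}.

If $g(x)\ne0$, take $m=\lceil1/|g(x)|\rceil$. Then
\[
\frac{|g(x)|}{1+|g(x)|}\le\frac1m\le|g(x)|,
\]
and $|f(x)|\ge\psi(1/m)$ gives \eqref{eq:main}.

If $g$ is bounded and not identically zero, one of $\pm\sup|g|$ is a boundary
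point of the $\Disc_X(\cQ)$-cellular set $g(A)$. By \eqref{eq:cauchy},
$1+|g|\le2^{h_n}$. Since \eqref{eq:main} stays true when $\nu$ is replaced by
$N\ge\nu$, the last assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:best}}

Keep the notation $\cP,\cR,S,H$, and put $\cP'=\cP\cup\{V,V-1,V+1\}$. We now treat
$(X,V)$ as a block of $k=n+1$ variables and $U$ as a parameter.

Fix integers $1\le p,q\le\nu$ and $1\le r\le n+1$. For $1\le j\le r$ let
$F_j=P_j+E_j$, where $P_j\in\cP'\cup(-\cP')\cup\{1\}$ and $E_j$ is a polynomial of
degree $d$ in $(X,V)$ with indeterminate coefficients. Homogenize $F_j$ in $(X,V)$
to degree $d$, using $X_0$. Let $\Theta$ be the resultant on
$\PP^{n+1}\times\PP^{r-1}$ of
\begin{equation}\label{eq:lagrange}
\begin{gathered}
F_1,\ \dots,\ F_r,\qquad
\sum_j\Lambda_j\frac{\partial F_j}{\partial X_i}\quad(1\le i\le n),\\
\sum_j\Lambda_j\Bigl(qV\frac{\partial F_j}{\partial V}
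+pU\frac{\partial F_j}{\partial U}\Bigr).
\end{gathered}
\end{equation}
It is an integer polynomial in $U$ and the coefficients of the $E_j$.

\begin{lemma}\label{lem:theta}
We have $\Theta\ne0$ and $\|\Theta\|\le2^{h_{n+1}}$.
\end{lemma}

\begin{proof}
The resultant of (F1) is homogeneous. So the part of $\Theta$ of that same degree
in the coefficients of the $E_j$ is obtained by setting all $P_j=0$. We show that
this part is nonzero.

Consider a common zero of \eqref{eq:lagrange} with all $P_j=0$, and put
$G=\sum\lambda_jE_j$. At this point $G$, $V\partial G/\partial V$ and the
$\partial G/\partial X_i$ with $i\ge1$ vanish. By Euler's identity, so does
$X_0\partial G/\partial X_0$. Let $L\subset\PP^{n+1}$ be cut out by those of
$X_0,V$ that vanish at the point. Then the gradient of $G|_L$ vanishes there, so
the tuple $(E_j|_L)_j$ is singular. There are four possibilities for $L$. By
Bertini's theorem, for general $E_j$ the restricted tuple is singular on none of
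them. Hence $\Theta\ne0$.

The system has at most $2(n+1)$ forms. By (F1), the resultant has degree at most
$\binom{n+1}{r-1}d^{n+1}\le2^nd^{n+1}$ in each, so its total degree is at most
$\delta=(n+1)(2d)^{n+1}$. Each form has at most
$(n+1)(d+1)^{n+1}\le(2d)^{3(n+1)/2}$ monomials. Each of its coefficients has norm
at most $(p+q)d\,2^{H+1}\le(2d)^{n+2}2^H$. Therefore
\[
\log\|\Theta\|\le\delta\bigl(H+(4n+5)\log2d\bigr)\le h_{n+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:best}(a)]
Put $c=2^{h_{n+1}}$. By Proposition~\ref{prop:elim}(a), the members of
$\Disc_{X,V}(\cP')\subset\Z[U]$ have norm at most $c$. So $(0,1/c)$ lies in one of
their cells.

Suppose that $\min\{1,|v_0|\}^\rho>c|u_0|$ at a point $z=(x_0,u_0,v_0)\in S$.
After changing the signs of $f$ and $g$ if necessary, $v_0>0$ and $0<u_0<1/c$. The
$\cP'$-cell $D$ of $z$ lies in $S$, and $v>0$ on $D$. By
Proposition~\ref{prop:elim}(b), $D$ has points with arbitrarily small $u>0$. This
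has two consequences. First, by \eqref{eq:pair}, $v<1$ somewhere on $D$, and hence
everywhere on $D$. Second, we are in case (ii) of Lemma~\ref{lem:puiseux}, so
$\cL=p/q\le\rho$. Put
\[
\Phi=v^{\cL}/u,\qquad\theta=\Phi(z)>c .
\]

Choose $0<u_1<u_0<u_2<1/c$ such that $\Phi<\theta$ at all points of $D$ with
$u\in\{u_1,u_2\}$. For $u_1$ this is possible by Lemma~\ref{lem:puiseux}. For
$u_2$ it suffices that $u_2>1/\theta$, because $v<1$ on $D$.

We apply Lemma~\ref{lem:perturb} to $\cP'$ and $z$, with parameter
$u\in I=[u_1,u_2]$ and
\[
O=\{v>0\}\setminus\{u\in\{u_1,u_2\},\ \Phi\ge\theta\}.
\]
This set is open in $\R^{n+1}\times I$, and it contains $Z$ because $Z\subset D$.
As stable polynomials take \eqref{eq:taylor} for all sublists of length
$1,\dots,n+2$, and $\Theta$ for all sublists of length $1,\dots,n+1$. They are
indeed stable: they are nonzero, and their coefficients are integer polynomials in
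$U$ of norm at most $c$.

The maximum of $\Phi$ on the resulting compact set $W'$ is at least $\theta$. So
it is attained at a point with $u_1<u<u_2$. Let $F_1,\dots,F_r$ be those $P_j+E_j$
that vanish there. Since the discriminants do not vanish, $r\le n+1$ and the
gradients of the $F_j$ are independent. Since $W'$ is open in $W$, the point is a
local maximum of $\Phi$ on $\{F_1=\dots=F_r=0\}$. Hence at this point
\[
p\,\frac{\mathrm{d}v}{v}-q\,\frac{\mathrm{d}u}{u}
=\sum_{j=1}^r\lambda_j\,\mathrm{d}F_j
\]
for some real $\lambda_j$. The left side is nonzero, so $r\ge1$ and $\lambda\ne0$.
It is annihilated by the vector fields $\partial/\partial X_i$ and
$qV\partial/\partial V+pU\partial/\partial U$. Thus the system
\eqref{eq:lagrange} has a zero, and $\Theta$ vanishes at a point of $I$. This
contradicts the choice of the $E_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:best}(b)]
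Since $\nu$ is admissible and $c_\rho$ is nonincreasing in $\rho$, we may assume
that $\rho\le\nu$. For integers $l\ge0$ put
\[
e(l)=-\log\psi(2^{-l})-\rho l\ \in[-\infty,\infty).
\]
If $g(x)\ne0$ and $l$ is least with $|g(x)|\ge2^{-l}$, then
$\min\{1,|g(x)|\}^\rho\le2^{\rho+e(l)}|f(x)|$. So it suffices to bound $e$. As
$\psi$ is nondecreasing,
\begin{equation}\label{eq:step}
e(l+1)\ge e(l)-\nu .
\end{equation}

Put $B=2\log(\nu+1)$, and call $l$ \emph{high} if $e(l)>h_n+B$. By the last
assertion of Lemma~\ref{lem:puiseux}, we have $\psi(t)\ge2^{-h_n-B}t^\rho$ for
small $t$. So only finitely many $l$ are high.

If $l$ is high, Lemma~\ref{lem:level} gives a nonzero $R\in\cR$ that vanishes at a
point $(\pm\psi(2^{-l}),\pm2^{-l})$. As $R$ has at most $2^B$ terms, its two
largest terms at that point, say $aU^iV^j$ and $a'U^{i'}V^{j'}$, satisfy
\begin{equation}\label{eq:label}
\bigl|\log|a/a'|-(i-i')(e(l)+\rho l)-(j-j')l\bigr|\le B .
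\end{equation}
Call this pair of terms the \emph{label} of $l$. The number of labels is at most
$K=(\nu+1)^4\card\cR=O_{n,d}(s^{n+1})$.

We claim that $e(l')\ge e(l)-2B\nu$ if $l\le l'$ are high and have the same label.
If $i=i'$, then \eqref{eq:label} gives $l'-l\le2B$, and we use \eqref{eq:step}. If
$i\ne i'$, then by \eqref{eq:label} there are $\alpha,\sigma$ with
$|\alpha|\le h_n$ such that
\[
|e(l)-\alpha-\sigma l|\le B,\qquad|e(l')-\alpha-\sigma l'|\le B .
\]
Since $l$ is high, $\sigma>0$. So $e(l')\ge e(l)-2B$, which proves the claim.

Let $l_0$ be high, and let $l_1$ be the first larger integer that is not high.
Starting at $l_0$, jump to the last integer before $l_1$ with the current label,
and then advance by one. Repeat this until $l_1$ is reached. No label is used
twice, and each round lowers $e$ by at most $(2B+1)\nu$. Therefore
$e(l_0)\le h_n+B+K(2B+1)\nu$, as required.
\end{proof}

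\subsection{Proof of Theorem~\ref{thm:lower}}

Let
\[
\Gamma=\{x\in\R^n\mid x_{i+1}=x_i^d\text{ for }i<n\},\qquad
\Gamma_1=\Gamma\cap\{0\le x_1\le1\}.
\]
On $\Gamma$ we have $x_n^d=x_1^{d^n}$.

\begin{proof}[Proof of parts (a)--(c)]
(a) Take $A=\Gamma_1$, $f=x_n^d$ and $g=x_1^{1/d}$. Then $f=g^{d^{n+1}}$.

(b) Let $A$ consist of the point of $\Gamma$ with $2^{\tau-1}x_1=1$. Take
$f=x_n^d=2^{-(\tau-1)d^n}$ and $g=2^{\tau-1}$. Since $g\ge\nu$, the left side of
\eqref{eq:main} is at least $(1+1/\nu)^{-\nu}>1/4$.

(c) Let $A$ consist of the point of $\Gamma$ with $x_1=2^{\tau-1}$, and take $f=1$
and $g=x_n^d$.
\end{proof}

\begin{proof}[Proof of part (d)]
We construct an increasing homeomorphism $\xi$ of $[0,1]$ that passes from
$t^{d-1}$ to a much lower power of $t$ through many polynomial pieces of small
height. Put
\[
M=\lfloor d/3\rfloor-1\ge d/8,\qquad \ell=\lfloor(\tau-d)/4\rfloor\ge\tau/16 .
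\]
Define integers $a_l,j_l$ for $\ell\le l\le2\ell$ by
\[
a_\ell=(d-1)\ell,\qquad j_l=\lfloor a_l/l\rfloor,\qquad a_{l+1}=a_l+j_l-M .
\]
Then
\[
\frac{M}{l+1}\le\frac{a_l}{l}-\frac{a_{l+1}}{l+1}<\frac{M+1}{l+1}.
\]
Since $\frac12\le\sum_{l=\ell}^{2\ell-1}\frac1{l+1}<1$, it follows that
\begin{equation}\label{eq:j}
2M<d-M-2\le j_l\le d-1,\qquad j:=j_{2\ell}\le d-1-M/2 .
\end{equation}

Set $\xi(t)=t^{d-1}$ on $[2^{-\ell},1]$, and $\xi(t)=2^{2\ell j-a_{2\ell}}t^j$ on
$[0,2^{-2\ell}]$. For $\ell\le l<2\ell$, put $\eta=2^{-l-1}/M$ and divide
$[2^{-l-1},2^{-l}]$ into the intervals $[m\eta,(m+1)\eta]$ with $M\le m<2M$. On
such an interval set
\[
\xi(t)=2^{\,lj_l-a_l+2M-m-1}\;t^{j_l}\,(m+2-t/\eta).
\]
The last factor is $2$ at the left end and $1$ at the right end, so consecutive
pieces agree. They give $\xi(2^{-l})=2^{-a_l}$ and $\xi(2^{-l-1})=2^{-a_{l+1}}$.
Thus $\xi$ is continuous. It is strictly increasing, because on each of these
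pieces
\[
\frac{t\xi'(t)}{\xi(t)}=j_l-\frac{t/\eta}{m+2-t/\eta}\ge j_l-2M>0 .
\]

Every piece has degree at most $d$. Since $-2\ell<lj_l-a_l\le0$, every piece has
integer coefficients after multiplication by $2^{2\ell}$. These have absolute
value at most $M2^{4\ell+M-1}<2^{4\ell+d}\le2^\tau$. The numerators and
denominators of the break points are also less than $2^\tau$.

Take $A=\Gamma_1$, $f=x_n^d$ and $g=\xi^{-1}(x_1)$. This is a {\L}ojasiewicz pair
of type $(n,d,\tau)$, described by $2\ell M+O(n)$ polynomials, and
$f=\xi(g)^{d^n}$. The piece at the origin shows that $\cL=jd^n$. At the point
where $g=2^{-\ell}$, \eqref{eq:j} gives
\[
\log\frac{g^{\cL}}{f}=\ell(d-1-j)d^n\ge\frac{\ell Md^n}{2}
\ge\frac{\tau d^{n+1}}{256}.\qedhere
\]
\end{proof}

\begin{remark}[Continuity of $g$]
This hypothesis cannot be dropped from Theorem~\ref{thm:uniform} or
Theorem~\ref{thm:best}(b). Let $\tau$ be as in Theorem~\ref{thm:lower}. On
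$\Gamma_1$ take $f=x_n^d$ and $g=x_1^{1/(d-1)}$, and then change the single value
$g=2^{1-\tau}$ to $2^{\tau-1}$. The new point of the graph is given by
$Y=2^{\tau-1}$ and $X_1Y^{d-1}=1$, so the pair has type $(n,d,\tau)$. At that
point $\log(1/f)=(\tau-1)(d-1)d^n$.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Lipschitz and H\"older constants}
Theorem~\ref{thm:best} turns qualitative regularity of a function into a numerical
estimate, with no loss in the exponent.

\begin{corollary}
Let $A\subset\R^n$ and the graph of $F:A\to[0,1]$ be defined by quantifier-free
formulas in integer polynomials of degree at most $d$, with coefficients of
absolute value less than $2^\tau$. Suppose that $F$ is H\"older continuous on $A$
with exponent $\alpha\in(0,1]$. Then, with $h=h_{2n+2}(d,\tau+d)$,
\[
|F(x)-F(x')|\le\bigl(2^{h}\|x-x'\|_2\bigr)^\alpha\qquad(x,x'\in A).
\]
\end{corollary}

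\begin{proof}
On $\{(x,x',y)\mid x,x'\in A,\ y=F(x')\}$ take $f=\|x-x'\|_2$ and $g=F(x)-y$. This
is a {\L}ojasiewicz pair of type $(2n+1,d,\tau+d)$, for which $1/\alpha$ is
admissible. Apply Theorem~\ref{thm:best}(a).
\end{proof}

\subsection{Functions defined with quantifiers}
Distance functions and value functions of optimization problems are naturally
defined using quantifiers. Since our theorems allow cellular graphs,
Proposition~\ref{prop:elim} reduces this case to them.

\begin{corollary}
Let $(f,g)$ be a {\L}ojasiewicz pair on a subset of $\R^n$, with $g$ continuous.
Suppose that both graphs are defined by prenex formulas with quantifier blocks of
sizes $k_1,\dots,k_\omega$, in integer polynomials of degree at most $d$ with
coefficients of absolute value less than $2^\tau$. Put $m=n+1+\sum k_i$ and
$\kappa=(n+1)\prod(k_i+1)$. Then $(|g|/(1+|g|))^N\le c|f|$ with
\[
N=\tfrac12(2d)^\kappa,\qquad\log c=\kappa(2d)^{\kappa-1}(\tau+19m\log2d).
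\]
\end{corollary}

\begin{proof}
Write $a=2d$. Say that a family of integer polynomials has size $(e,\eta)$ if its
degrees are at most $a^e/2$ and the logarithms of its norms are at most
$ea^{e-1}\eta$. The input has size $(1,\tau+m\log a)$. Cellular sets are closed
under complement, so Proposition~\ref{prop:elim} eliminates blocks of either kind.
A block of $k$ variables turns size $(e,\eta)$ into $(e(k+1),\eta+9k\log a)$. With
$e=\prod(k_i+1)$, the pair therefore has type
$(n,\ a^e/2,\ ea^{e-1}(\tau+10m\log a))$. Apply Theorem~\ref{thm:uniform}.
\end{proof}

\section{Conclusion}\label{sec:concl}

For each fixed $n$, and for $\tau$ in the ranges of Theorem~\ref{thm:lower}, we
have determined the order in $d$ and $\tau$ of the logarithm of the constant in
the {\L}ojasiewicz inequality. This was done both for a uniform exponent and for
the best exponent of the given pair.

Three questions are not settled here. First, our upper and lower bounds differ by
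a factor $2^{O(n)}$, and we do not determine the exact dependence on $n$. Second,
we do not know whether the term $n\log d$ added to $\tau$ in $h_n$ is needed when
$\tau$ is small. Third, the change in the order of $\log c_{\cL}$ described in
Section~\ref{sec:comb} takes place for $s$ somewhere between $\tau^{1/(n+1)}$ and
$\tau d$. We have not located it more precisely.

\end{document}
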